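\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\def\findemo{\hfill \rule{6pt}{6pt}}
\def\N{\mathbb{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theo}[thm]{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\baselineskip=14pt
\frenchspacing

\title{Property $(*)$ of compact spaces\\ and rotund renorming of spaces of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All Banach spaces in this paper are real and all topological spaces are Hausdorff. The letter $K$ stands for a nonempty compact space. We identify $C(K)^*$ with the space of signed Radon measures on $K$ and write $\mu(f)=\int f\,d\mu$. The positive measures and the probabilities are denoted by $M^+(K)$ and $P(K)$, and both sets carry the weak$^*$ topology. A norm is \emph{rotund} if its unit sphere contains no segment, and an equivalent norm on a dual space $X^*$ is a \emph{dual norm} if it is weak$^*$ lower semicontinuous (lsc). A bounded set $B\subseteq X^*$ is \emph{norming} if $x\mapsto\sup_{x^*\in B}|x^*(x)|$ is an equivalent norm on $X$.\\

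We are concerned with the problem of deciding, from the topology of $K$ alone, whether $C(K)^*$ has an equivalent dual rotund norm. Talagrand \cite{Tal} showed that there is none for $K=[0,\omega_1]$, and by a theorem of Ribarska \cite{Rib} it is necessary that $K$ be fragmentable. In the positive direction, Raja \cite{Raj03} constructed such a norm when $K$ is descriptive, and Smith \cite{Smi09} extended this to Gruenhage compacta. The next step was taken by Orihuela, Smith and Troyanski \cite{OST}, who isolated the following notion.

\begin{defi}\label{star}
A family $\mathcal U$ of sets \emph{separates} two points if at least one of them lies in $\bigcup\mathcal U$ and no member of $\mathcal U$ contains both. A topological space has \emph{property $(*)$} if there is a sequence $(\mathcal U_j)_{j\in\N}$ of families of open sets such that any two distinct points are separated by some $\mathcal U_j$.
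\end{defi}

For a subset of a locally convex space, one speaks of \emph{$(*)$ with slices} when the open sets can be taken to be traces of open half-spaces. Gruenhage spaces and spaces with a $G_\delta$-diagonal have $(*)$, and there are compacta with $(*)$ which are not Gruenhage \cite{Smi12}.

It is proved in \cite{OST} that $(*)$ is necessary for the existence of a dual rotund norm on $C(K)^*$, and that it is sufficient if $K$ is scattered. Whether it is sufficient in general was left open in \cite[Section 5]{OST}; we refer to \cite{Smi24} for a survey. Our main result gives an affirmative answer, and so it completes the characterization.

\begin{theo}\label{main}
For a compact space $K$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $K$ has $(*)$;
\item[(ii)] $C(K)^*$ has an equivalent dual rotund lattice norm;
\item[(iii)] $C(K)^*$ has an equivalent dual rotund norm;
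\item[(iv)] $P(K)$ has $(*)$ with slices;
\item[(v)] $P(K)$ has $(*)$.
\end{itemize}
\end{theo}

The new implication is $(i)\Rightarrow(ii)$. Every measure on a scattered compact space is purely atomic, so the difficulty lies in the diffuse measures. As far as we know, even the following special case was open.

\begin{coro}\label{diagonal}
If $L$ is a locally compact space with a $G_\delta$-diagonal, then $C_0(L)^*$ has an equivalent dual rotund norm. In particular, $C_0(L)$ has an equivalent G\^ateaux smooth norm.
\end{coro}

A second question from \cite[Section 5]{OST} is whether $(*)$ is stable under continuous images of compact spaces and, more generally, under perfect maps, that is, continuous closed maps with compact fibres. The Gruenhage property has this stability \cite{Smi09}, and the case of scattered compacta follows from \cite{OST}. For arbitrary compacta the answer can be deduced from Theorem \ref{main}. We shall give a separate argument which settles the general question.

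\begin{theo}\label{perfect}
Let $\varphi:S\to T$ be a perfect surjection. If $S$ has $(*)$, then so does $T$.
\end{theo}

Let us turn to general Banach spaces. Ferrari, Orihuela and Raja \cite{FOR} proved that $X^*$ has a dual rotund norm if, and only if, the sphere of some equivalent dual norm has a weak$^*$ $G_\delta$-diagonal. For Asplund $X$, Smith \cite{Smi19} showed that it suffices for $(S_{X^*},w^*)$ to have $(*)$. Both results need information on a whole sphere. By Theorem \ref{main}, a compact norming set is enough, however far it is from being convex.

\begin{coro}\label{banach}
For a Banach space $X$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $X^*$ has an equivalent dual rotund norm;
\item[(ii)] some weak$^*$ compact norming subset of $X^*$ has $(*)$;
\item[(iii)] $C(B_{X^*},w^*)^*$ has an equivalent dual rotund norm.
\end{itemize}
Moreover, the class of such spaces $X$ is stable under injective tensor products.
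\end{coro}

Our starting point is the method of \cite{FOR}, which has two parts. First, Choquet's lemma and compactness allow open sets to be replaced by slices of countably many convex sets, an idea that \cite{FOR} adapts from \cite{Raj07}. Second, a slice localisation principle, originally due to Orihuela and Troyanski \cite{OT}, places two points in one and the same slice.

Here the given open sets live in $K$ and not in $P(K)$, so the method does not apply directly. We apply it to open sets defined by a transport problem. The outcome is that a pair of measures which our convex functions fail to distinguish can be split into pairs of the same kind, unless both are Dirac measures. The splitting is carried to the end by a maximality argument for the Choquet order, in the spirit of Edgar \cite{Edg}. This scheme was suggested by Furstenberg's analysis of distal flows \cite{Fur}, see Remark \ref{distal}. The proof of Theorem \ref{perfect} borrows Ellis's semigroup technique \cite{Ell} from the same subject.\\

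Section 2 contains the localisation principle and the transport problem to which it will be applied. Theorem \ref{main} and its corollaries are proved in Section 3. Section 4, which is independent of the others, deals with perfect maps.

\section{Slice localisation at extreme points}

By a \emph{gauge} we mean a function on $M^+(K)$ of the form
\[ \Phi(\mu)=\sup_{f\in H}\mu(f), \]
where $H$ is a nonempty set of continuous functions from $K$ into $[0,1]$. A gauge is lsc, positively homogeneous, subadditive and monotone. It satisfies $0\le\Phi(\mu)\le\|\mu\|$ and $|\Phi(\mu)-\Phi(\nu)|\le\|\mu-\nu\|$. The total mass $\|\cdot\|$ is itself a gauge. We put
\[ Q_\Phi(\mu,\nu)=2\Phi(\mu)^2+2\Phi(\nu)^2-\Phi(\mu+\nu)^2\ \geq\ (\Phi(\mu)-\Phi(\nu))^2 . \]
Thus $Q_\Phi(\mu,\nu)=0$ exactly when $\Phi(\mu)=\Phi(\nu)=\Phi(\frac{\mu+\nu}{2})$.

Let $\Gamma$ be a set of gauges. A pair $(\mu,\nu)$ of positive measures is \emph{$\Gamma$-flat} if $Q_\Phi(\mu,\nu)=0$ for all $\Phi\in\Gamma$. A \emph{$\Gamma$-cell} is a set
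\[ \{\rho\in P(K):\Phi_1(\rho)\le q_1,\dots,\Phi_n(\rho)\le q_n\} \]
with $\Phi_1,\dots,\Phi_n\in\Gamma$ and $q_1,\dots,q_n$ rational. For $\mu\in P(K)$ we shall also need the compact convex set
\[ D_\mu=\{\rho\in P(K):\Phi(\rho)\le\Phi(\mu)\mbox{ for all }\Phi\in\Gamma\}. \]
Finally, given $D\subseteq P(K)$ and a family $\mathcal V$ of open subsets of $P(K)$, we denote by $\Phi_{D,\mathcal V}$ the gauge defined by the zero function together with all the continuous $f:K\to[0,1]$ for which the slice $\{\rho\in D:\rho(f)>1/2\}$ lies in some member of $\mathcal V$.

The following statement is the form in which we use the two ideas of \cite[Theorem 2.1 and Proposition 3.1]{FOR}.

\begin{theo}\label{local}
Let $\mathcal V$ be a family of open subsets of $P(K)$ and let $\Gamma$ be a set of gauges such that $\Phi_{D,\mathcal V}\in\Gamma$ for every $\Gamma$-cell $D$. Assume that $\mu,\nu\in P(K)$ form a $\Gamma$-flat pair and that $\mu$ is an extreme point of $D_\mu$. If $\mu\in\bigcup\mathcal V$, then some member of $\mathcal V$ contains both $\mu$ and $\nu$.
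\end{theo}

\noindent
{\bf Proof.} Let $\mu\in V\in\mathcal V$. Choquet's lemma says that the open slices containing an extreme point of a compact convex set form a neighbourhood base at that point. Shrinking the slice and rescaling, we obtain a continuous $f:K\to[0,1]$ with $\mu(f)>1/2$ and
\[ \{\rho\in D_\mu:\rho(f)\geq 1/2\}\subseteq V. \]
The $\Gamma$-cells containing $D_\mu$ form a downward directed family of compact sets with intersection $D_\mu$. Hence one of them, say $D$, satisfies $\{\rho\in D:\rho(f)\geq 1/2\}\subseteq V$. It follows that $\alpha:=\Phi_{D,\mathcal V}(\mu)>1/2$.

By flatness, $\Phi_{D,\mathcal V}(\nu)=\alpha$ and $\Phi_{D,\mathcal V}(\mu+\nu)=2\alpha$. So one of the functions $h$ defining $\Phi_{D,\mathcal V}$ satisfies $\mu(h)+\nu(h)>\alpha+1/2$. Neither summand exceeds $\alpha$, so both exceed $1/2$. Since $\mu,\nu\in D_\mu\subseteq D$, both measures lie in the slice $\{\rho\in D:\rho(h)>1/2\}$, which is contained in a member of $\mathcal V$.\findemo\\

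We now describe the open sets to which the theorem will be applied. Fix an open set $W\subseteq K\times K$ and a nonempty finite set $F$ of gauges, and write $W(z)=\{x\in K:(z,x)\in W\}$. Each point $z\in K$ cuts a measure $\rho\in P(K)$ into the two pieces
\[ \rho^1_z=\rho|_{W(z)},\qquad \rho^0_z=\rho-\rho^1_z . \]
Given $\rho,\sigma\in P(K)$ and $z,z'\in K$, put $\tau^i=\frac12(\rho^i_z+\sigma^i_{z'})$ for $i=0,1$ and define
\[ c(\rho,z;\sigma,z')=\sum_{\Phi\in F}\Big(\Phi(\tau^0)^2+\Phi(\tau^1)^2+2\|\tau^1\|\Big). \]
The last summand is there only to make $c$ lower semicontinuous. Being affine, it disappears from the identity
\begin{equation}\label{defect}
\frac{c(\rho,z;\rho,z)+c(\sigma,z';\sigma,z')}{2}-c(\rho,z;\sigma,z')
=\frac14\sum_{\Phi\in F}\sum_{i=0}^1Q_\Phi(\rho^i_z,\sigma^i_{z'}).
\end{equation}
Let $\Pi(\rho,\sigma)$ be the compact set of all $\pi\in P(K\times K)$ with marginals $\rho$ and $\sigma$, and set
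\[ I(\rho)=\int c(\rho,z;\rho,z)\,d\rho(z),\qquad
J(\rho,\sigma)=\sup_{\pi\in\Pi(\rho,\sigma)}\int c(\rho,z;\sigma,z')\,d\pi(z,z'). \]

\begin{lema}\label{transport}
The function $c$ is bounded, nonnegative and lsc on $(P(K)\times K)^2$. If $I(\rho)>q$, then $\rho$ has an open neighbourhood $V$ in $P(K)$ such that $J>q$ on $V\times V$.
\end{lema}

\noindent
{\bf Proof.} Clearly $0\le c\le 4|F|$. Let $\Phi\in F$ be defined by the set of functions $H$. As $r^2=\sup_{s\in[0,1]}(2sr-s^2)$ for $r\in[0,1]$, the summand of $c$ corresponding to $\Phi$ is the supremum, over $f,g\in H$ and $s,t\in[0,1]$, of
\[ 2s\,\tau^0(f)+2t\,\tau^1(g)+2\|\tau^1\|-s^2-t^2
= s\,(\rho+\sigma)(f)+\tau^1(u)-s^2-t^2 , \]
where $u=2+2tg-2sf\geq0$. The function $(\rho,z)\mapsto\rho^1_z(u)$ is lsc, because it is the supremum of the continuous functions $\int h(z,x)u(x)\,d\rho(x)$ with $h\in C(K\times K)$ and $0\le h\le 1_W$. Therefore $c$ is lsc.

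Suppose that $I(\rho)>q$. Since $c$ is the supremum of the upward directed family of its nonnegative continuous minorants, one of these, $c_0$, satisfies $\int c_0(\rho,z;\rho,z)\,d\rho(z)>q$. Let $\varepsilon>0$. Every point of $K$ lies in an open set $B$ such that $c_0(\rho,\cdot\,;\rho,\cdot)$ oscillates less than $\varepsilon$ on $B\times B$. Take a finite cover by such sets, make it disjoint, and approximate the pieces from inside by compact sets. Separating these compact sets, we get pairwise disjoint open sets $B_1,\dots,B_n$ with the same oscillation property, with $\rho(B_k)>0$ and $\sum_k\rho(B_k)>1-\varepsilon$.

Let $m_k$ be the infimum of $c_0(\rho,\cdot\,;\rho,\cdot)$ on $B_k\times B_k$. If $\varepsilon$ is small enough, then $\sum_km_k\rho(B_k)>q$. So there are $\eta>0$ and numbers $0<p_k<\rho(B_k)$ with $\sum_kp_k(m_k-\eta)>q$. Choose an open neighbourhood $V$ of $\rho$ such that, for all $\sigma,\sigma'\in V$ and $k\le n$,
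\[ \sigma(B_k)>p_k\quad\mbox{and}\quad \|c_0(\sigma,\cdot\,;\sigma',\cdot)-c_0(\rho,\cdot\,;\rho,\cdot)\|_\infty<\eta . \]
For $\sigma,\sigma'\in V$, the marginals of
\[ \pi_0=\sum_{k=1}^np_k\,\frac{\sigma|_{B_k}}{\sigma(B_k)}\otimes\frac{\sigma'|_{B_k}}{\sigma'(B_k)} \]
are dominated by $\sigma$ and $\sigma'$. Adding a multiple of the product of the two remainders, we obtain $\pi\in\Pi(\sigma,\sigma')$ with $\pi\geq\pi_0$. As $c\geq c_0\geq0$, this yields $J(\sigma,\sigma')\geq\sum_kp_k(m_k-\eta)>q$.\findemo

\section{Spaces of measures}

Until the proof of Theorem \ref{main}, $K$ is a compact space with a fixed sequence $(\mathcal U_j)$ as in Definition \ref{star}. Consider the symmetric open sets
\[ W_j=\bigcup\{U\times U:U\in\mathcal U_j\}\subseteq K\times K \]
and the gauges $\Psi_j(\mu)=\sup(\{0\}\cup\{\mu(U):U\in\mathcal U_j\})$. These are indeed gauges, by regularity and Urysohn's lemma.

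Given $j\in\N$, a nonempty finite set $F$ of gauges and a rational number $q$, let $J$ be the function built in Section 2 from $W_j$ and $F$. We denote by $\mathcal V(j,F,q)$ the family of all open sets $V\subseteq P(K)$ such that $J>q$ on $V\times V$.

Put $\Gamma_0=\{\|\cdot\|\}\cup\{\Psi_j:j\in\N\}$. Having defined the countable set $\Gamma_n$, let $\Gamma_{n+1}$ consist of $\Gamma_n$ and all the gauges $\Phi_{D,\mathcal V(j,F,q)}$, where $D$ is a $\Gamma_n$-cell and $F\subseteq\Gamma_n$. The set
\[ \Gamma=\bigcup_{n}\Gamma_n=\{\Phi_1,\Phi_2,\dots\},\qquad \Phi_1=\|\cdot\|, \]
is countable, and it satisfies the hypothesis of Theorem \ref{local} for every family $\mathcal V(j,F,q)$ with $F\subseteq\Gamma$. From now on, flat means $\Gamma$-flat.

Our aim is to show that a flat pair consists of two equal measures. The first step is a reduction to a metrizable setting.

\begin{lema}\label{carrier}
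Every $\lambda\in M^+(K)$ is carried by the union of countably many pairwise disjoint metrizable compact sets.
\end{lema}

\noindent
{\bf Proof.} By exhaustion, it is enough to find a metrizable compact set of positive measure inside a given Borel set $B$ of positive measure. By regularity there are countable families $\mathcal U_j'\subseteq\mathcal U_j$ such that the sets $N_j=\bigcup\mathcal U_j\setminus\bigcup\mathcal U_j'$ are null. Lusin's theorem gives a compact set $L\subseteq B\setminus\bigcup_jN_j$ of positive measure on which the countably many functions $1_U$, $U\in\bigcup_j\mathcal U'_j$, are continuous. If $\mathcal U_j$ separates $x,y\in L$, then some member of $\mathcal U_j'$ contains exactly one of them. So these functions distinguish the points of $L$, and $L$ is metrizable.\findemo\\

Let $(Z_n)$ be a countable family of pairwise disjoint metrizable compact subsets of $K$, and let $Z$ be their union with the topology of a topological sum. Then $Z$ is locally compact and second countable, and the inclusion $Z\to K$ is continuous. The finite Borel measures on $Z$ are precisely the Radon measures on $K$ carried by $Z$. The set
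\[ E=\{(\rho,\sigma)\in M^+(Z)^2:\|\rho\|\le1,\ \|\sigma\|\le1\} \]
is convex, and it is compact and metrizable for the weak$^*$ topology given by $C_0(Z)$. Gauges remain lsc for this topology. Indeed, if $f\in C(K)$ is nonnegative, then $\rho(f)=\sup_n\rho(f1_{Z_1\cup\dots\cup Z_n})$ and the functions on the right belong to $C_0(Z)$.

A \emph{splitting} of a flat pair $w\in P(Z)^2$ is a Borel probability on $E$ which has barycentre $w$ and is concentrated on flat pairs. Since the mass of the barycentre is the average of the masses, a splitting is concentrated on $P(Z)^2$. We call $w$ \emph{indecomposable} if $\delta_w$ is its only splitting.

\begin{prop}\label{split}
Every flat pair $w_0\in P(Z)^2$ has a splitting concentrated on indecomposable pairs.
\end{prop}

\noindent
{\bf Proof.} The functions
\[ a(\rho,\sigma)=\sum_{n=1}^\infty2^{-n}\big(2\Phi_n(\rho)^2+2\Phi_n(\sigma)^2\big),\qquad
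b(\rho,\sigma)=\sum_{n=1}^\infty2^{-n}\Phi_n(\rho+\sigma)^2 \]
are bounded, convex and lsc on $E$. We have $a\geq b$, with equality exactly at the flat pairs. So the set $\mathcal D$ of splittings of $w_0$ consists of the $\Lambda\in P(E)$ with barycentre $w_0$ and $\Lambda(a)=\Lambda(b)$. It contains $\delta_{w_0}$. We give $\mathcal D$ the Choquet order: $\Lambda\preceq\Lambda'$ if $\Lambda(\phi)\le\Lambda'(\phi)$ for every continuous convex function $\phi$ on $E$.

Let $(\Lambda_\alpha)$ be a chain in $\mathcal D$, regarded as an increasing net, and let $\Lambda\in P(E)$ be a cluster point of it. Then $\Lambda$ has barycentre $w_0$, and $\Lambda(\phi)=\sup_\alpha\Lambda_\alpha(\phi)$ for every continuous convex $\phi$. A bounded lsc convex function on $E$ is the supremum of an increasing sequence of continuous convex functions. Interchanging the two suprema, we see that the same formula holds for $a$ and for $b$. Hence $\Lambda(a)=\Lambda(b)$, and $\Lambda$ is an upper bound of the chain in $\mathcal D$. By Zorn's lemma $\mathcal D$ has a maximal element, which we denote again by $\Lambda$.

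The set
\[ R=\{(w,\Theta)\in E\times P(E):\Theta\mbox{ has barycentre }w,\ \Theta(a)=\Theta(b),\ \Theta\neq\delta_w\} \]
is Borel. Its projection $A\subseteq E$ is analytic, and it contains every flat pair of $P(Z)^2$ which is not indecomposable. By the Jankov--von Neumann theorem \cite[18.1 and 21.10]{Kec}, there is a universally measurable map $w\mapsto\Theta_w$ on $A$ with $(w,\Theta_w)\in R$. Put $\Theta_w=\delta_w$ for $w\notin A$, and let $\Lambda'=\int\Theta_w\,d\Lambda(w)$. Then $\Lambda'\in\mathcal D$, and $\Lambda\preceq\Lambda'$ by Jensen's inequality. Thus $\Lambda'=\Lambda$.

Now take continuous affine functions $h_n:E\to[-1,1]$ which distinguish the points of $E$, and put $\psi=\sum_n2^{-n}h_n^2$. We have $\Theta_w(\psi)>\psi(w)$ for $w\in A$, with equality for $w\notin A$. Since $\Lambda'(\psi)=\Lambda(\psi)$, it follows that $\Lambda(A)=0$.\findemo

\begin{prop}\label{atoms}
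If a flat pair $(\mu,\nu)\in P(Z)^2$ is indecomposable, then $\mu=\nu=\delta_x$ for some $x\in Z$.
\end{prop}

\noindent
{\bf Proof.} We divide the argument into four steps.

\medskip\noindent
\emph{Step 1: $\mu$ and $\nu$ are extreme points of $D_\mu=D_\nu$.} Suppose that $\mu=\frac12(\mu_1+\mu_2)$ with $\mu_1,\mu_2\in D_\mu$. Then $\mu_i\le2\mu$, so $\mu_i\in P(Z)$. For $\Phi\in\Gamma$ we have
\begin{align*}
4\Phi(\mu)=2\Phi(\mu+\nu)&\le\Phi(\mu_1+\nu)+\Phi(\mu_2+\nu)\\
&\le\Phi(\mu_1)+\Phi(\mu_2)+2\Phi(\nu)\le4\Phi(\mu).
\end{align*}
Equality holds throughout, so $(\mu_1,\nu)$ and $(\mu_2,\nu)$ are flat. The average of the Dirac measures at these two pairs is a splitting of $(\mu,\nu)$, whence $\mu_1=\mu_2$. The same argument works for $\nu$.

\medskip
In the next two steps $j$ is fixed, and measures are cut by the sets $W_j(z)$ as in Section 2.

\medskip\noindent
\emph{Step 2: there is $\pi\in\Pi(\mu,\nu)$ such that $(\mu^0_z,\nu^0_{z'})$ and $(\mu^1_z,\nu^1_{z'})$ are flat for $\pi$-almost all $(z,z')$.} Fix a nonempty finite set $F\subseteq\Gamma$. If $q<I(\mu)$ is rational, then $\mu\in\bigcup\mathcal V(j,F,q)$ by Lemma \ref{transport}. By Step 1 and Theorem \ref{local}, some member of that family contains $\mu$ and $\nu$, and so $J(\mu,\nu)>q$. The same holds if $q<I(\nu)$. Consequently
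\begin{equation}\label{JI}
J(\mu,\nu)\geq\max\{I(\mu),I(\nu)\}.
\end{equation}
Consider the bounded nonnegative function
\[ d_F(z,z')=\sum_{\Phi\in F}\sum_{i=0}^1Q_\Phi(\mu^i_z,\nu^i_{z'}). \]
Integrating (\ref{defect}) and using (\ref{JI}), we get
\[ 0\le\inf_{\pi\in\Pi(\mu,\nu)}\pi(d_F)=2I(\mu)+2I(\nu)-4J(\mu,\nu)\le0 . \]

Although $d_F$ need not be continuous, the functional $\pi\mapsto\pi(d_F)$ is continuous on $\Pi(\mu,\nu)$. To see this, note that $L^1(\mu)$ is separable and that $z\mapsto\|1_{W_j(z)}-h\|_{L^1(\mu)}$ is Borel on $Z$ for every $h\in L^1(\mu)$, by Fubini's theorem. Hence $z\mapsto 1_{W_j(z)}$ is a Borel map from $Z$ into $L^1(\mu)$. Given $\varepsilon>0$, Lusin's theorem provides a compact set $L\subseteq Z$ with $\mu(L)>1-\varepsilon$ on which $z\mapsto\mu^1_z$ is norm continuous. Choose $L'$ in the same way for $\nu$.

Gauges are norm continuous, so $d_F$ is continuous on $L\times L'$. Extend its restriction to a continuous function $\tilde d:K\times K\to[0,\|d_F\|_\infty]$. Every $\pi\in\Pi(\mu,\nu)$ satisfies $\pi(L\times L')>1-2\varepsilon$, and therefore
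\[ |\pi(d_F)-\pi(\tilde d)|\le2\varepsilon\|d_F\|_\infty . \]
So our functional is a uniform limit of continuous ones.

It follows that the sets $\{\pi\in\Pi(\mu,\nu):\pi(d_F)=0\}$ are compact and nonempty. They decrease as $F$ increases, so they have a common point $\pi$. As $\Gamma$ is countable, this $\pi$ has the required property.

\medskip\noindent
\emph{Step 3: $\mu(W_j(z))\in\{0,1\}$ for $\mu$-almost all $z$, and likewise for $\nu$.} Take $\pi$ from Step 2. The total mass belongs to $\Gamma$, so $\pi$-almost everywhere the measures $\mu^i_z$ and $\nu^i_{z'}$ have the same mass $m_i=m_i(z,z')$, and $m_0+m_1=1$. Define
\[ \Theta=\sum_{i=0}^1\int_{\{m_i>0\}}m_i\,\delta_{(\mu^i_z/m_i,\ \nu^i_{z'}/m_i)}\,d\pi(z,z'). \]
The maps involved are Borel, as we saw in Step 2. Thus $\Theta$ is a probability on $E$, concentrated on flat pairs, and its barycentre is
\[ \int(\mu^0_z+\mu^1_z,\ \nu^0_{z'}+\nu^1_{z'})\,d\pi=(\mu,\nu). \]
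By indecomposability, $\Theta=\delta_{(\mu,\nu)}$. Hence $\mu^1_z=m_1\mu$ almost everywhere. Evaluating at $W_j(z)$ gives $m_1=m_1^2$. Since $m_1=\mu(W_j(z))=\nu(W_j(z'))$, the assertion follows.

\medskip\noindent
\emph{Step 4: conclusion.} We claim that, for each $j$, the set of pairs separated by $\mathcal U_j$ is $\mu\otimes\mu$-null. This is clear if $\mu(\bigcup\mathcal U_j)=0$. Otherwise $\mu(U)>0$ for some $U\in\mathcal U_j$. For $z\in U$ we have $U\subseteq W_j(z)$, so Step 3 gives $\mu(W_j(z))=1$ for almost all $z\in U$. By Fubini's theorem and the symmetry of $W_j$, for almost every $y$ the set $W_j(y)$ contains almost all of $U$. It then has positive measure, hence measure one by Step 3. So $W_j$ has full measure, and the claim follows because $\mathcal U_j$ separates no pair in $W_j$.

By $(*)$, the measure $\mu\otimes\mu$ is concentrated on the diagonal of $Z\times Z$. Therefore $\mu=\delta_x$ for some $x$, and similarly $\nu=\delta_y$ for some $y$. If some $\mathcal U_j$ separated $x$ and $y$, we would have
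\[ \max\{\Psi_j(\delta_x),\Psi_j(\delta_y)\}=1=\Psi_j(\delta_x+\delta_y), \]
contrary to flatness. Hence $x=y$.\findemo\\

\noindent
{\bf Proof of Theorem \ref{main}.} Assume $(i)$, and let $\Gamma$ be as above. We first check that $\mu=\nu$ for every flat pair of positive measures. Their masses agree, so we may suppose that both are probabilities. Lemma \ref{carrier}, applied to $\mu+\nu$, gives a space $Z$ with $\mu,\nu\in P(Z)$. By Propositions \ref{split} and \ref{atoms}, $(\mu,\nu)$ is the barycentre of a measure concentrated on the pairs $(\delta_x,\delta_x)$. Thus $\mu=\nu$.

Now define, for $\mu\in C(K)^*$,
\[ \tn{\mu}^2=\sum_{n=1}^\infty2^{-n}\Phi_n(|\mu|)^2 . \]
If the gauge $\Phi$ is defined by $H$, then
\[ \Phi(|\mu|)=\sup\{\mu(g):g\in C(K),\ |g|\le f\mbox{ for some }f\in H\}, \]
which is a weak$^*$ lsc lattice seminorm. Moreover $2^{-1/2}\|\mu\|\le\tn{\mu}\le\|\mu\|$. So $\tn{\cdot}$ is an equivalent dual lattice norm.

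Rotundity follows by the usual lattice argument, cf. \cite{Smi09}. Suppose that
\[ 2\tn{\mu}^2+2\tn{\nu}^2-\tn{\mu+\nu}^2=0. \]
The left-hand side is the sum, with weights $2^{-n}$, of the nonnegative numbers $Q_{\Phi_n}(|\mu|,|\nu|)$ and $\Phi_n(|\mu|+|\nu|)^2-\Phi_n(|\mu+\nu|)^2$, so all of them vanish. Hence $(|\mu|,|\nu|)$ is flat, which gives $|\mu|=|\nu|$. For $n=1$ we also get $\|\mu+\nu\|=2\|\mu\|$. The densities of $\mu$ and $\nu$ with respect to $|\mu|$ take the values $\pm1$, so they must agree almost everywhere. Thus $\mu=\nu$, and $(ii)$ holds.

The implications $(ii)\Rightarrow(iii)$ and $(iv)\Rightarrow(v)$ are trivial, and $(v)\Rightarrow(i)$ holds because $K$ embeds in $P(K)$. For $(iii)\Rightarrow(iv)$ we recall the argument of \cite[Theorem 2.7]{OST}, which is valid in any dual space $X^*$ with a dual rotund norm $\tn{\cdot}$. For rational $q>0$, consider the family of all half-spaces $\{x^*:x^*(x)>q\}$ with $x$ in the unit sphere of the predual norm. It separates $x^*$ and $y^*$ whenever
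\[ \tfrac12\tn{x^*+y^*}<q<\max\{\tn{x^*},\tn{y^*}\}. \]
By rotundity such a $q$ exists if $x^*\neq y^*$. So every subset of $(X^*,w^*)$ has $(*)$ with slices.\findemo\\

\noindent
{\bf Proof of Corollaries \ref{diagonal} and \ref{banach}.} If $Y^*$ has a dual rotund norm and $X$ is a subspace of $Y$, then the quotient norm on $X^*$ is dual and rotund. Indeed, if $x^*$, $y^*$ and their midpoint have the same norm, then so do norm-preserving extensions of $x^*$ and $y^*$ and the midpoint of these extensions.

A $G_\delta$-diagonal provides a sequence of open covers of $L$ as in Definition \ref{star}. Adding the family $\{L\}$, we see that the one-point compactification $K$ of $L$ has $(*)$. Since $C_0(L)\subseteq C(K)$, Corollary \ref{diagonal} follows from Theorem \ref{main} and \v{S}mulyan's lemma \cite[Chapter I]{DGZ}.

In Corollary \ref{banach}, statement $(i)$ implies that $B_{X^*}$ has $(*)$, as we have just recalled. This gives $(ii)$, and also $(iii)$ by Theorem \ref{main}. Conversely, $X$ is isomorphic to a subspace of $C(K)$ for every weak$^*$ compact norming set $K$, so each of $(ii)$ and $(iii)$ implies $(i)$. Finally, the injective tensor product of $X$ and $Y$ embeds in $C(B_{X^*}\times B_{Y^*})$. A product of two spaces with $(*)$ has $(*)$, as one sees by pulling back the families through the two projections.\findemo

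\begin{rema}\label{distal}
{\rm If a group $G$ of homeomorphisms of $K$ preserves each family $\mathcal U_j$, then by induction all the gauges in $\Gamma$ are $G$-invariant. So is the norm $\tn{\cdot}$, and its unique minimizer on $P(K)$ is an invariant measure. This applies when $(K,d)$ is metric and the action is distal, that is, when
\[ e(x,y):=\inf_{g\in G}d(gx,gy)>0\quad\mbox{for }x\neq y. \]
One takes for $\mathcal U_j$ the open sets $U$ such that $e<1/j$ on $U\times U$. We thus recover Furstenberg's theorem that such flows have an invariant probability \cite{Fur}, with Proposition \ref{split} in place of his transfinite tower of extensions.}
\end{rema}

\section{Perfect images}

Here the fibres of the map take the place of the measures, and minimal idempotents take the place of the indecomposable pairs. We need the Ellis--Numakura lemma \cite{Ell}: a nonempty compact semigroup in which all the maps $\theta\mapsto\theta\eta$ are continuous contains an idempotent.

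Let $\varphi:S\to T$ be a perfect surjection, let $(\mathcal U_j)$ witness $(*)$ for $S$, and put $W_j=\bigcup\{U\times U:U\in\mathcal U_j\}$. A \emph{pattern} is a tuple $p=(n,R_1,\dots,R_m)$, where $n,m\in\N$ and each $R_j$ is a subset of $\{1,\dots,n\}^2$. We denote by $\mathcal O_p$ the family of open sets $O\subseteq T$ such that $\varphi^{-1}(O)$ can be covered by open sets $V_1,\dots,V_n$ satisfying
\begin{equation}\label{pattern}
V_r\times V_s\subseteq W_j\quad\mbox{whenever }j\le m\mbox{ and }(r,s)\in R_j .
\end{equation}
There are countably many patterns, and we shall show that the families $\mathcal O_p$ witness $(*)$ for $T$.

Given distinct $t_0,t_1\in T$, write $L_i=\varphi^{-1}(t_i)$ and $L=L_0\cup L_1$. Let $\Sigma$ be the set of all maps $\theta:L\to L$, continuous or not, such that
\[ (\theta x,\theta y)\in W_j\ \Longrightarrow\ (x,y)\in W_j\qquad(x,y\in L,\ j\in\N). \]

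\begin{lema}\label{fold}
If no $\mathcal O_p$ separates $t_0$ and $t_1$, then for each $i\in\{0,1\}$ there is $\theta\in\Sigma$ with $\theta(L)\subseteq L_i$.
\end{lema}

\noindent
{\bf Proof.} Suppose that this fails, say for $i=0$. Then the compact space $L_0^L$ of all maps from $L$ into $L_0$ is covered by open sets of the form $\{\theta:\theta x\in A,\ \theta y\in B\}$, where $A,B$ are open in $S$ and, for some $j$, we have $A\times B\subseteq W_j$ and $(x,y)\notin W_j$. Take a finite subcover, given by the data $(x_k,y_k,A_k,B_k,j_k)$.

For $z\in L_0$, let $V(z)$ be the intersection of those sets $A_k$ and $B_k$ which contain $z$, or $S$ if there are none. Only finitely many sets arise in this way, say $V(z_1),\dots,V(z_n)$, and they cover $L_0$. Define a pattern $p$ by $m=\max_kj_k$ and
\[ R_j=\{(r,s):V(z_r)\times V(z_s)\subseteq W_j\}. \]
As $\varphi$ is closed, $T\setminus\varphi(S\setminus\bigcup_rV(z_r))$ is an open set. It contains $t_0$ and belongs to $\mathcal O_p$. By hypothesis, some member of $\mathcal O_p$ must then contain both $t_0$ and $t_1$. So $L$ is covered by open sets $V_1,\dots,V_n$ satisfying (\ref{pattern}).

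For $x\in L$ choose $r(x)$ with $x\in V_{r(x)}$. The map $x\mapsto z_{r(x)}$ belongs to $L_0^L$, so there is $k$ with $z_{r(x_k)}\in A_k$ and $z_{r(y_k)}\in B_k$. Then
\[ V(z_{r(x_k)})\times V(z_{r(y_k)})\subseteq A_k\times B_k\subseteq W_{j_k}, \]
that is, $(r(x_k),r(y_k))\in R_{j_k}$. Now (\ref{pattern}) gives $(x_k,y_k)\in W_{j_k}$, a contradiction.\findemo\\

\noindent
{\bf Proof of Theorem \ref{perfect}.} Assume that no $\mathcal O_p$ separates the distinct points $t_0$ and $t_1$. Since the sets $W_j$ are open, $\Sigma$ is closed in the compact space $L^L$. It is a semigroup under composition, and the maps $\theta\mapsto\theta\eta$ are continuous. By Zorn's lemma there is a minimal nonempty closed set $M\subseteq\Sigma$ with $\Sigma M\subseteq M$. Minimality gives $M=\Sigma\eta$ for every $\eta\in M$.

For $i=0,1$, the set $M_i=\{\theta\in M:\theta(L)\subseteq L_i\}$ is a closed subsemigroup. It is nonempty, because it contains $\theta\eta$ whenever $\theta$ is given by Lemma \ref{fold} and $\eta\in M$. So it contains an idempotent $u_i$. From $M=\Sigma u_i$ we get $\eta u_i=\eta$ for all $\eta\in M$. In particular, $u_0u_1=u_0$ and $u_1u_0=u_1$.

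Fix $z\in L$ and put $x_i=u_iz\in L_i$. Then $x_0\neq x_1$, and
\[ u_ix_0=u_ix_1=x_i\qquad(i=0,1). \]
Some $\mathcal U_j$ separates $x_0$ and $x_1$. This means that $(x_0,x_1)\notin W_j$, while $(x_i,x_i)\in W_j$ for at least one $i$. For that $i$ we have $(u_ix_0,u_ix_1)\in W_j$, and $u_i\in\Sigma$ forces $(x_0,x_1)\in W_j$. This contradiction completes the proof.\findemo

\end{document}
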